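\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\girth}{girth}

\title{Expanders without cutoff:\\ Large girth and almost optimal spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubetzky and Peres proved that random walks on $d$-regular graphs exhibit cutoff when the nontrivial eigenvalues are at most $2\sqrt{d-1}+o(1)$ in absolute value. We determine whether a weaker spectral bound, large girth, or the two together still force cutoff. They do not.

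First, for every $d\geq3$ and $\eps>0$ we construct $d$-regular graphs of logarithmic girth, with nontrivial eigenvalues bounded by $2\sqrt{d-1}+\eps$, on which neither the simple nor the nonbacktracking walk has cutoff from any starting vertex. Thus the Ramanujan bound is the exact spectral threshold for cutoff.

Second, we show that in any family of expanders of logarithmic girth, the graphs have covers of degree an arbitrarily small power of their size, which are again expanders and have no cutoff from any starting vertex. In particular, cutoff can fail on expanders of girth $(\frac43-\eps)\log_{d-1}n$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two goals:
\begin{enumerate}
\item Show that the cutoff theorem for Ramanujan graphs fails under any fixed relaxation of the eigenvalue bound, even if the girth is logarithmic and the starting vertex may be chosen freely.
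\item Show that cutoff can be destroyed in every family of expanders of logarithmic girth, at an arbitrarily small cost in the girth constant.
\end{enumerate}

Fix $d\geq3$, and put $q=d-1$ and $\rho=2\sqrt q$. Let $X$ be a connected $d$-regular graph on $n=|X|$ vertices. We write $\lambda(X)$ for the largest absolute value of an adjacency eigenvalue other than $\pm d$. A family of such graphs, with $n\to\infty$, is a family of \emph{expanders} if $\sup\lambda(X)<d$. It has \emph{logarithmic girth} if $\girth(X)\gg\log n$.

We study the simple random walk (SRW) and the nonbacktracking random walk (NBRW), both started at a vertex $x$. Let $\bu_t(x,\cdot)$ be the uniform distribution on $X$ or, if $X$ is bipartite, on the side occupied by the walk at time $t$. Let $\Delta_x(t)$ be the total-variation distance between $\bu_t(x,\cdot)$ and the law of the vertex reached at time $t$. Counting paths shows that no graph can mix asymptotically before time
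\[
t_0(n)=\frac{\log_qn}{v},\qquad v=\begin{cases}(d-2)/d&\text{for SRW,}\\ 1&\text{for NBRW.}\end{cases}
\]

\begin{defn}[Cutoff]\label{defn:cutoff}
Put $t_\eps(X,x)=\min\{t\mid\Delta_x(t)<\eps\}$. A family of graphs, each with a chosen vertex $x$, has \emph{cutoff from $x$} if $t_\eps(X,x)/t_{1-\eps}(X,x)\to1$ for all $0<\eps<1$. It has \emph{cutoff} if the same is true with $\max_x\Delta_x(t)$ in place of $\Delta_x(t)$.

For $s_1<s_2$, we say that the family \emph{stalls on $[s_1,s_2]$} if there is $\delta>0$ such that for all large $X$, for \textbf{every} $x\in X$, and for both SRW and NBRW,
\[
\Delta_x(t)<1-\delta\quad\text{for }t\geq s_1t_0(n),\qquad\qquad\Delta_x(t)>\delta\quad\text{for }t\leq s_2t_0(n).
\]
\end{defn}

A family which stalls has no cutoff, and no cutoff from any choice of starting vertices.

Cutoff at time $t_0(n)$ was proved for random regular graphs in \cite{LS10}, and for all families with $\lambda(X)\leq\rho+o(1)$ in \cite{LP16}. Other proofs and extensions appear in \cite{Her17,Oza20,BL22,GK22,NS23,Alt26}. Peres has conjectured that cutoff holds on all vertex-transitive expanders (see \cite[\S1.1]{LP16}). Some hypothesis beyond expansion is needed, since there are expanders of bounded degree without cutoff \cite{LS11,HLP16}. Those examples are assembled around a distinguished root, and the failure is proved for the worst starting vertex. They are not claimed to have large girth or a nearly optimal spectral gap. To our knowledge, the following has remained open.

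\begin{quest}\label{que:main}
Must a family of $d$-regular expanders of logarithmic girth have cutoff? Is this so at least when $\lambda(X)\leq\rho+\eps$ for a small fixed $\eps=\eps(d)>0$, and the starting vertex is typical?
\end{quest}

Our first result gives a negative answer to both parts.

\begin{thm}\label{thm:ram}
For every $d\geq3$ and $\eps>0$ there is $s_*>1$ with the following property. For any $1<s_1<s_2<s_*$, there is a family of non-bipartite $d$-regular expanders of logarithmic girth which stalls on $[s_1,s_2]$ and satisfies
\[
\lambda(X)\leq2\sqrt{d-1}+\eps.
\]
\end{thm}

Together with \cite{LP16}, this shows that the condition $\limsup\lambda(X)\leq\lambda_0$ forces cutoff if and only if $\lambda_0\leq2\sqrt{d-1}$. It also shows that the density theorems of \cite{GK22,NS23} are sharp. These give cutoff from almost every vertex for expanders which have, for each $\frac12<\theta<1$, at most $n^{2(1-\theta)+o(1)}$ eigenvalues of absolute value at least $q^\theta+q^{1-\theta}$. For small $\eps$, our graphs satisfy this bound with the $o(1)$ replaced by any prescribed positive constant.

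The girth constant in Theorem \ref{thm:ram} is small. If only expansion is required, it can be taken as close as we like to that of any expander family.

\begin{thm}\label{thm:girth}
Let $\{B\}$ be a family of $d$-regular expanders of logarithmic girth. There is $s_1$, depending only on $d$ and $\sup\lambda(B)$, such that for any $s_2>s_1$ and $\eps>0$ the following holds. Every large $B$ has a cover $X$ of degree at most $|B|^\eps$, such that $\{X\}$ is a family of expanders which stalls on $[s_1,s_2]$.
\end{thm}

Passing to a cover does not decrease the girth. Taking for $B$ the bipartite graphs of \cite{LPS88}, whose girth is at least $\frac43\log_q|B|-O(1)$, we obtain:

\begin{cor}
Let $q\equiv1\pmod4$ be prime and $\eps>0$. There are $(q+1)$-regular expanders of girth at least $(\frac43-\eps)\log_qn$ which have no cutoff from any starting vertex.
\end{cor}

Our construction does not produce vertex-transitive graphs, and Peres' conjecture is not decided here. In our graphs all balls of radius $c\log n$ are isomorphic, for some $c>0$, so a proof of that conjecture has to use transitivity beyond such a scale.

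Both theorems are proved in two steps. We first find a cover of a high-girth graph $B$ in which the fibre coordinate spreads slowly. We then replace the permutations over a proportion of order $1/\log n$ of the edges of $B$ by independent random ones. With probability bounded below the walk avoids these rare edges, and remains unmixed. With probability bounded below it crosses a few of them at well-spaced times, and then the fibre coordinate spreads at almost the optimal rate.

That a rare event can destroy cutoff goes back to an example of Pak (see \cite[Chapter 18]{LPW17}). The closest earlier work is \cite{BHSS23}, which follows \cite{HSS22} and studies graphs with an added random matching of small weight. It is shown in \cite[Proposition 6.7]{BHSS23} that a matching of weight of order $1/\log n$ destroys cutoff on an expander from \cite{LS11}. That mixing on a random cover is governed by an infinite covering graph is the theme of \cite{BL22}. The eigenvalue bound in Theorem \ref{thm:ram} rests on the quantitative form \cite{CGTV24} of the strong convergence theorem of \cite{BC19}, which allows the base graph to grow with the degree of the cover.

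\paragraph{Organization of the paper.}
Section \ref{sec:covers} recalls what we need about nonbacktracking walks and spectra of covers. In Section \ref{sec:slow} we construct the slow, nearly Ramanujan covers. Section \ref{sec:rare} analyzes the effect of rare random edges on an arbitrary cover, and Theorems \ref{thm:ram} and \ref{thm:girth} are proved in Section \ref{sec:cutoff}.

\section{Walks and covers}\label{sec:covers}

This section sets up notation and records the spectral tools. Implied constants may depend on all fixed parameters, but not on the member of a family or on the starting vertex.

Let $A_X$ be the adjacency operator of $X$, and $\vec E(X)$ its set of directed edges. An edge $e$ has origin $e^-$, head $e^+$ and reverse $\bar e$. The NBRW from $x$ is a sequence of directed edges $e_1,e_2,\ldots$. The first is uniform among the edges leaving $x$, and the transition matrix is $Q(e,e')=1/q$ when $e'^-=e^+$ and $e'\ne\bar e$. This matrix is doubly stochastic, and it is irreducible when $X$ is connected, as $d\geq 3$. If $\girth(X)>2\ell$, the $q^\ell$ continuations of length $\ell$ of an edge end at distinct edges, so that
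\begin{equation}\label{eq:spread}
Q^r(e,e')\leq q^{-\ell}\qquad\text{for all }r\geq\ell.
\end{equation}
Let $\nu_r(x,\cdot)$ be the law of $e_r^+$, with $\nu_0=I$. For a positive measure $\mu$ on $\vec E(X)$, let $\mu^+$ be its image under $e\mapsto e^+$. Since $d/q\leq3/2$, comparing the weights of individual paths gives
\begin{equation}\label{eq:dominate}
(\mu Q^r)^+\leq\tfrac32\,\mu^+\nu_r.
\end{equation}

\begin{lem}\label{lem:NB}
For $\lambda_0<d$ there are $C_0,C_1>0$ and $\vartheta<1$, depending only on $d$ and $\lambda_0$, such that if $\lambda(X)\leq\lambda_0$ then
\[
\|\nu_r-\bu_r\|_{op}\leq C_0\vartheta^r\quad(r\geq1),\qquad\qquad Q^r(e,e')\leq\frac4{|X|}\quad(r\geq C_1\log|X|).
\]
\end{lem}

\begin{proof}
The matrices $A_r=dq^{r-1}\nu_r$ satisfy $A_1=A_X$, $A_2=A_X^2-d$, and $A_{r+1}=A_XA_r-qA_{r-1}$ for $r\geq2$. On the $\pm d$-eigenspaces of $A_X$ the operators $\nu_r$ and $\bu_r$ agree. On any other eigenspace $\bu_r$ vanishes, and $A_r$ is a scalar of size $O(r\zeta^r)$, where $\zeta<q$ bounds the roots of $z^2-\lambda z+q$ for $|\lambda|\leq\lambda_0$. This proves the first claim. By \eqref{eq:dominate}, $Q^r(e,e')\leq\frac32(2/|X|+C_0\vartheta^r)$, which proves the second.
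\end{proof}

A \emph{voltage} on a graph $B$, with values in a group $\Gamma$, is a map $\phi\colon\vec E(B)\to\Gamma$ with $\phi(\bar e)=\phi(e)^{-1}$. We extend it to paths multiplicatively. If $\Gamma$ acts on $\Omega$ from the right, the cover $B\times_\phi\Omega$ has vertex set $B\times\Omega$, and an edge from $(e^-,y)$ to $(e^+,y\phi(e))$ for each $e$ and $y$. Its adjacency operator is
\begin{equation}\label{eq:adj}
\sum\nolimits_{e\in\vec E(B)}E_{e^-,e^+}\otimes\pi(\phi(e)),\qquad(\pi(g)\xi)(y)=\xi(yg),
\end{equation}
where the $E_{x,x'}$ are matrix units.

For a voltage $\sigma$ in the symmetric group $S_N$, let $\lambda^\new(B,\sigma)$ be the norm of \eqref{eq:adj} on $\ell^2(B)\otimes\ell^2_0([N])$, where $\ell^2_0$ denotes the functions of sum zero. If $B$ is connected and $\lambda^\new(B,\sigma)<d$, then $X=B\times_\sigma[N]$ is connected, it is bipartite only if $B$ is, and
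\[
\lambda(X)=\max\{\lambda(B),\lambda^\new(B,\sigma)\}.
\]

A \emph{free voltage} is a voltage $\phi$ in a free group $F_k$, $k\geq2$, each of whose values is trivial, a generator, or the inverse of a generator. We denote by $\rho(B,\phi)$ the norm of the adjacency operator of the infinite graph $B\times_\phi F_k$. Substituting independent uniform elements of $S_N$ for the generators gives a random voltage $\phi_N$.

We use the following case of \cite[\S3.3]{CGTV24}, in which the polynomial has degree one.

\begin{thm}[\cite{CGTV24}]\label{thm:CGTV}
Let $P\in M_D(\mathbb C)\otimes\mathbb C[F_k]$, $k\geq2$, be self-adjoint and supported on words of length at most one. Let $\|P\|_{\mathrm{reg}}$ be its norm in the regular representation, and $\|P\|_*$ the supremum of its norms in all unitary representations. Let $P_N$ be its evaluation at independent uniform permutations acting on $\ell^2_0([N])$. For $0<\eps<\|P\|_*-\|P\|_{\mathrm{reg}}$, and with an absolute constant $C$,
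\[
\bP\big[\|P_N\|\geq\|P\|_{\mathrm{reg}}+\eps\big]\leq\frac{CD}{N}\left(\frac{\|P\|_*\log k}{\eps}\right)^8\log\frac{\mathrm e\|P\|_*}{\eps}.
\]
\end{thm}

For the operator \eqref{eq:adj} we have $D=|B|$ and $\|P\|_*=d$. Hence for any free voltage on a $d$-regular graph, and any $\eps>0$,
\begin{equation}\label{eq:strong}
\bP\big[\lambda^\new(B,\phi_N)>\rho(B,\phi)+\eps\big]\ll_{d,\eps}\frac{|B|(\log k)^8}{N}.
\end{equation}

\begin{lem}\label{lem:monotone}
Let $p\colon B\to B_0$ be a covering, and let $\phi,\phi_0$ be free voltages on $B,B_0$. If $\psi\circ\phi=\phi_0\circ p$ for some homomorphism $\psi$ of the free groups, then $\rho(B,\phi)\leq\rho(B_0,\phi_0)$.
\end{lem}

\begin{proof}
The map $(x,g)\mapsto(p(x),\psi(g))$ is bijective on the edges at each vertex. It therefore maps the closed walks at a vertex injectively to closed walks at its image. The norm of the adjacency operator $A$ of a graph of bounded degree is $\sup_x\lim_jA^{2j}(x,x)^{1/2j}$, and the claim follows.
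\end{proof}

A forest with degrees at most $d$ embeds in the $d$-regular tree, so its adjacency operator has norm at most $\rho$. We combine this fact with a discrete form of the IMS localization formula.

\begin{lem}\label{lem:IMS}
Let $Y$ be a finite or infinite $d$-regular graph, $W$ a set of vertices, and $R\geq1$. Suppose that $U=\{x\mid\dist(x,W)<R\}$ induces a forest. For every real unit vector $f\in\ell^2(Y)$ there is $g$ with $|g|\leq|f|$ and $fg\geq0$, vanishing on $W$ and equal to $f$ outside $U$, such that
\[
|\langle A_Yf,f\rangle|\leq\rho\,(1-\|g\|^2)+|\langle A_Yg,g\rangle|+2d/R^2.
\]
\end{lem}

\begin{proof}
Put $\theta(x)=\frac\pi2\min\{1,\dist(x,W)/R\}$, $g=f\sin\theta$ and $g'=f\cos\theta$. Then
\[
\langle A_Yf,f\rangle-\langle A_Yg,g\rangle-\langle A_Yg',g'\rangle=\sum\nolimits_{e\in\vec E(Y)}f(e^-)f(e^+)\big(1-\cos(\theta(e^-)-\theta(e^+))\big),
\]
which has absolute value at most $d\pi^2/(8R^2)$. The function $g'$ is supported on $U$, so $|\langle A_Yg',g'\rangle|\leq\rho\|g'\|^2=\rho(1-\|g\|^2)$.
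\end{proof}

\section{Slow covers}\label{sec:slow}

Here we construct a free voltage whose infinite cover has almost the spectral radius of the tree, but strictly smaller growth, on graphs which are themselves nearly Ramanujan and of logarithmic girth.

\begin{thm}\label{thm:slow}
For $0<\eps<d-\rho$ there are $0<\kappa<1$, $k_0\geq2$, and a family of connected non-bipartite $d$-regular graphs $B$ of logarithmic girth, with free voltages $\phi$ in $F_{k_0}$, such that:
\begin{enumerate}
\item $\lambda(B)\leq\rho+\eps$ and $\rho(B,\phi)\leq\rho+\eps/2$.
\item For every $r$, the voltage $\phi$ takes $O(q^{\kappa r})$ distinct values on the paths in $B$ of length at most $r$.
\end{enumerate}
\end{thm}

We begin by removing the short cycles from a random cover. For random regular graphs, removing short cycles while preserving the spectral gap was done in \cite{Par21}. We need the result to remain a cover.

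\begin{prop}\label{prop:girth}
Let $B_0$ be a finite connected non-bipartite simple $d$-regular graph, and let $\max\{\lambda(B_0),\rho\}<\lambda_0<d$. For all large $M$, it has a connected non-bipartite cover $B$ of degree $M$ with $\lambda(B)\leq\lambda_0$ and $\girth(B)>\frac1{30}\log_dM$.
\end{prop}

\begin{proof}
Fix $\lambda'$ with $\max\{\lambda(B_0),\rho\}<\lambda'<\lambda_0$. Let $B'$ be the cover defined by independent uniform elements of $S_M$ on the edges of $B_0$. The corresponding infinite cover is a forest. So by \eqref{eq:strong}, with probability $1-o(1)$ the norm of $A_{B'}$ on $\ell^2_0(B')$ is at most $\lambda'$.

Put $L=\lfloor\frac1{30}\log_dM\rfloor$, and call a cycle \emph{short} if its length is at most $L$. As in \cite[Lemma 2.1]{LS10}, reveal one by one the edges which meet the ball of radius $2L$ around a given vertex. There are at most $b=d^{2L+2}\ll M^{1/15}$ of them. Given the past, each leads to a vertex already seen with probability at most $(b+1)/(M-b)$. So the ball contains a cycle with probability $O(b^2/M)$, and two distinct cycles with probability $O(b^4/M^2)$. As $|B'|\ll M$, with probability $1-o(1)$ at most $M^{1/5}$ vertices lie on short cycles, and distinct short cycles are at distance greater than $L$. Fix $B'$ with all these properties.

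Choose an edge $(x_i,y_i)$ on each short cycle. Successively choose edges $(x_i',y_i')$, lying over the same directed edge of $B_0$ as $(x_i,y_i)$, at distance greater than $L$ from all short cycles and from one another. This is possible, since only $O(M^{1/5}d^L)=o(M)$ of the $M$ candidates are ever excluded. Let $H$ be obtained from $B'$ by deleting all these edges, and let $B$ be obtained from $H$ by adding the edges $(x_i,y_i')$ and $(x_i',y_i)$. Then $B$ covers $B_0$. Put $W_i=\{x_i,y_i,x_i',y_i'\}$ and $W=\bigcup W_i$.

The graph $H$ has no short cycle. In $H$, a primed vertex is at distance at least $L$ from every other vertex of $W$; for the pair $x_i',y_i'$ this is because their edge lies on no short cycle of $B'$. Every added edge has a primed endpoint, which meets no other added edge. Hence a cycle of $B$ through an added edge also contains a path in $H$ of length at least $L$. Thus $\girth(B)>L$.

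Fix $R$ with $\lambda'+2d/R^2<\lambda_0$. For large $M$, the $R$-neighbourhoods of the sets $W_i$ in $B$ are disjoint and pairwise non-adjacent, and each has fewer than $L$ vertices. So Lemma \ref{lem:IMS} applies to $B$ and $W$, with $|U|=o(M)$. Let $f\in\ell^2_0(B)$ be a real unit vector, and take $g$ as in the Lemma. Then $|\sum g|=|\sum(g-f)|\leq|U|^{1/2}$. As $g$ vanishes on $W$,
\[
|\langle A_Bg,g\rangle|=|\langle A_{B'}g,g\rangle|\leq\lambda'\|g\|^2+d|U|/|B|.
\]
Therefore $|\langle A_Bf,f\rangle|\leq\lambda'+2d/R^2+o(1)\leq\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Fix $R$ with $2d/R^2\leq\eps/2$. Proposition \ref{prop:girth}, applied to the complete graph on $d+1$ vertices, gives a connected non-bipartite graph $B_0$ with $\lambda(B_0)\leq\rho+\eps/2$ and girth greater than $2R$. Choose a cycle $Z$ in $B_0$ and a vertex $z$ on it. Let $\phi_0$ be trivial on the edges of $Z$, and let it assign distinct free generators to the remaining $k_0$ edges. Put $T=B_0\times_{\phi_0}F_{k_0}$, and let $W$ be the fibre over $z$.

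We claim that $T\setminus W$ is a forest. A cycle in it would project to a closed nonbacktracking walk in $B_0\setminus\{z\}$ with trivial voltage. Since $Z\setminus\{z\}$ is a path, such a walk uses an edge outside $Z$. For the same reason, two consecutive such edges along the walk are never reverses of each other. So its voltage is a nonempty reduced word, a contradiction. The vertices at distance less than $R$ from $W$ also induce a forest, as they cover a ball in $B_0$ which is a tree. Lemma \ref{lem:IMS} now gives $\rho(B_0,\phi_0)\leq\rho+\eps/2$.

A full turn around $Z$ lifts to a closed walk in $T$. So a geodesic in $T$ projects to a nonbacktracking path containing no full turn. By irreducibility of the NBRW on $B_0$, there is $j\geq2$ such that for every directed edge, at least one of its $q^j$ continuations of length $j$ contains a full turn. Defining $\kappa<1$ by $q^{\kappa j}=q^j-1$, we find that balls of radius $r$ in $T$ have $O(q^{\kappa r})$ vertices. Hence $\phi_0$ takes $O(q^{\kappa r})$ values on paths of length at most $r$.

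Finally, let $p\colon B\to B_0$ range over the covers given by Proposition \ref{prop:girth} with $\lambda_0=\rho+\eps$, and put $\phi=\phi_0\circ p$. Claim 2 is inherited from $\phi_0$, and Lemma \ref{lem:monotone} completes the proof of Claim 1.
\end{proof}

\section{Rare edges}\label{sec:rare}

In this section we show that a sparse set of random permutations can accelerate any cover, while being avoided with probability bounded below.

Let $\{B\}$ be a family of $d$-regular expanders of logarithmic girth, and let $C_1$ be its constant from Lemma \ref{lem:NB}. Put $m=|B|$, let $N=N(B)$ be integers with $\log N\asymp\log m$, and put $n=mN$. Fix $0<\eta<1$, and let $r_1,r_2$ be integers with
\begin{equation}\label{eq:r1}
r_1=\lceil C_1\log m+(1+3\eta)\log_qN\rceil,\qquad r_1\leq r_2\ll\log m.
\end{equation}

\begin{thm}\label{thm:rare}
There is $\delta>0$ such that every large $B$ has a set $\mM$ of $O(m/\log m)$ undirected edges with the following properties.
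\begin{enumerate}
\item For the NBRW from any vertex of $B$, with probability at least $\delta$ none of the edges $e_i$ with $\eta\log_qN<i\leq r_2$ lies in $\mM$.
\item Let $\sigma$ be any voltage on $B$ in $S_N$. Let $\sigma'$ be obtained by replacing its values on the edges of $\mM$ by independent uniform permutations, and let $X=B\times_{\sigma'}[N]$. With probability $1-O(1/n)$, uniformly in $\sigma$, the following holds. For the NBRW from any vertex of $X$, the law of $e_{r_1}$ dominates a positive measure $\mu$ with
\begin{equation}\label{eq:flat}
\|\mu\|_1\geq\delta,\qquad\|\mu\|_\infty\leq(\log n)^{O(1)}/n.
\end{equation}
\end{enumerate}
\end{thm}

We fix an integer $K$ and set
\[
\ell=\lceil K^{-1}\log_qN\rceil,\qquad w=\lceil\eta\ell\rceil,\qquad T_j=\ell+\lceil C_1\log m\rceil+j(w+\ell)\quad(0\leq j\leq K).
\]
Here $K$ is taken so large that $2\ell<\girth(B)$ and $\ell\leq\eta\log_qN$ for all large $B$. Then $\ell\asymp\log m$, and for large $B$,
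\[
T_K\leq C_1\log m+(1+2\eta)\log_qN+O(K)\leq r_1.
\]
The edges of $\mM$ will be called \emph{marked}, and each will carry a colour in $\{1,\ldots,K\}$.

\begin{defn}
A nonbacktracking path $e_1,\ldots,e_{r_2}$ in $B$ is:
\begin{enumerate}
\item \emph{Slow} if $e_i$ is unmarked for all $\ell<i\leq r_2$.
\item \emph{Fast} if $e_i$ is unmarked for $\ell<i\leq T_0$, and for each $1\leq j\leq K$ the following holds. Exactly one index $i\in(T_{j-1},T_j]$ has $e_i$ marked, this $e_i$ has colour $j$, and $i\leq T_{j-1}+w$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:colour}
There is $\delta>0$ such that every large $B$ has a coloured set $\mM$ of $O(m/\log m)$ edges, for which the NBRW from any vertex is slow with probability at least $\delta$, and fast with probability at least $\delta$.
\end{lem}

\begin{proof}
Independently for each undirected edge, assign each colour with probability $1/\ell$, and otherwise leave the edge unmarked. With probability at least $\frac12$, at most $dKm/\ell$ edges are marked. Fix a starting vertex, and let $F$ be the probability that the walk is slow, or the probability that it is fast, as a function of the colouring.

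Two steps of the walk which are less than $\ell$ apart cannot use the same undirected edge, by the girth bound. For any other two steps this has probability at most $2q^{-\ell}$, by \eqref{eq:spread}. So the walk uses $r_2$ distinct undirected edges with probability $1-o(1)$. Along such a path the colours are independent, and hence
\[
\bE F\geq(1-o(1))\,(w/\ell)^K(1-K/\ell)^{r_2}\geq2\delta
\]
for a constant $\delta>0$, because $\eta\leq w/\ell\leq1$ and $r_2\ll\ell$.

Changing the status of one edge $a$ changes $F$ by at most the probability $c_a$ that the walk uses $a$ at a time in $(\ell,r_2]$. By \eqref{eq:spread} we have $c_a\leq2r_2q^{-\ell}$, and clearly $\sum_ac_a\leq r_2$. The bounded differences inequality \cite{McD89} gives
\[
\bP[F<\delta]\leq\exp\Big(-2\delta^2\big/\sum\nolimits_ac_a^2\Big)\leq\exp(-\delta^2q^\ell/r_2^2)=o(1/m).
\]
A union bound over the $2m$ choices of $F$ completes the proof.
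\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
Take $\mM$ from Lemma \ref{lem:colour}. Claim 1 holds since $\ell\leq\eta\log_qN$.

For Claim 2, denote by $(e,y)$ the directed edge of $X$ over $e$ whose \emph{head} is $(e^+,y)$. Fix such a pair $\omega$, and run the NBRW on $X$ from time $\ell$ onwards, starting with $e_\ell=\omega$. Let $f_j(e,y)$ be the probability that $e_{T_j}=(e,y)$, and that the projection to $B$ meets the conditions for being fast up to time $T_j$. The function $f_j$ depends on the random permutations only through those of colours $1,\ldots,j$. As $T_j-\ell\geq C_1\log m$, Lemma \ref{lem:NB} for $B$ gives
\begin{equation}\label{eq:marginal}
\sum\nolimits_yf_j(e,y)\leq4/m\qquad(0\leq j\leq K,\ e\in\vec E(B)).
\end{equation}

Let $j\geq1$, condition on the permutations of colours less than $j$, and fix $(e,y)$. We have
\begin{equation}\label{eq:stage}
f_j(e,y)=q^{-(w+\ell)}\sum\nolimits_\gamma f_{j-1}\big(\gamma_0,\;y\,(\sigma'(\gamma_1)\cdots\sigma'(\gamma_{w+\ell}))^{-1}\big).
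\end{equation}
The sum is over the nonbacktracking paths $\gamma=(\gamma_0,\ldots,\gamma_{w+\ell})$ in $B$ ending with $e$, in which exactly one of $\gamma_1,\ldots,\gamma_{w+\ell}$ is marked, and this edge has colour $j$ and index at most $w$. Grouping the paths by their marked undirected edge $a$, write $f_j(e,y)=\sum_aY_a$. Each $Y_a$ depends only on the permutation on $a$, so the $Y_a$ are independent.

In each term of \eqref{eq:stage} the random permutation occurs exactly once, so the second argument of $f_{j-1}$ is uniform in $[N]$. There are at most $q^{w+\ell}$ terms, and \eqref{eq:marginal} gives
\[
\bE\sum\nolimits_aY_a\leq\frac4{mN}=\frac4n.
\]
Consider the paths of this length which end with $e$ and have a prescribed directed edge $e'$ in position $i\leq w$. Since $Q$ is doubly stochastic, their total weight is $Q^{w+\ell-i}(e',e)$, which is at most $q^{-\ell}$ by \eqref{eq:spread}. Hence
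\[
0\leq Y_a\leq b:=2wq^{-\ell}\|f_{j-1}\|_\infty.
\]
We may assume that $b>0$. Using $\exp(s)\leq1+2s$ on $[0,1]$, we get $\bE\exp(\sum_aY_a/b)\leq\exp(8/(nb))$. By Markov's inequality,
\[
\bP\big[f_j(e,y)>8/n+3b\log n\big]\leq n^{-3}.
\]

Take a union bound over the $K(dn)^2$ choices of $j$, $\omega$ and $(e,y)$. With probability $1-O(1/n)$, for all $\omega$ and $j$,
\[
\|f_j\|_\infty\leq8/n+\alpha\|f_{j-1}\|_\infty,\qquad\alpha=6wq^{-\ell}\log n\leq\tfrac12.
\]
Now $\|f_0\|_\infty\leq4/m$ by \eqref{eq:marginal}, and $q^{K\ell}\geq N$. Therefore
\[
\|f_K\|_\infty\leq\frac{16}n+\frac{4\alpha^K}m\ll\frac{(\log n)^{2K}}n.
\]
For the NBRW from a vertex of $X$, let $\mu$ be the law of $e_{r_1}$, restricted to the event that the projected path is fast. Its mass is at least $\delta$. It is an average over $\omega$ of the measures $f_KQ^{r_1-T_K}$, where $Q$ is now the doubly stochastic transition matrix on $\vec E(X)$. This proves \eqref{eq:flat}.
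\end{proof}

\section{Cutoff}\label{sec:cutoff}

We keep the setting of Section \ref{sec:rare}, and convert Theorem \ref{thm:rare} into a criterion for stalling. Let $V(\sigma)$ be the number of distinct values taken by $\sigma$ on the nonbacktracking paths in $B$ of length at most $r_2$.

\begin{prop}\label{prop:stall}
For each large $B$, let $X=B\times_{\sigma'}[N]$ satisfy the conclusion of Claim 2 in Theorem \ref{thm:rare}. Suppose that $\{X\}$ is a family of expanders, and that $V(\sigma)=o(N^{1-\eta})$. Then $\{X\}$ stalls on $[s_1,s_2]$ whenever
\[
\limsup\frac{r_1}{\log_qn}<s_1<s_2<\liminf\frac{r_2}{\log_qn}.
\]
\end{prop}

\begin{proof}
Fix $x\in X$. We start with the lower bound for the NBRW. Let $\Omega\subseteq[N]$ consist of the points $y\sigma(\gamma)$, where $y$ is the fibre coordinate of a vertex within distance $\eta\log_qN$ of $x$, and $\gamma$ is a nonbacktracking path in $B$ of length at most $r_2$, possibly empty. The set $\Sigma=B\times\Omega$ has size $O(mN^\eta V(\sigma))=o(n)$. On the event in Claim 1 of Theorem \ref{thm:rare} the walk stays in $\Sigma$ until time $r_2$, since $\sigma'=\sigma$ outside $\mM$. Thus
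\begin{equation}\label{eq:lower}
\nu_r(x,\Sigma)\geq\delta\qquad\text{and}\qquad\bu_r(x,\Sigma)=o(1)\qquad(r\leq r_2).
\end{equation}

For the upper bound let $r=r_1+j$ with $j\geq\sqrt{\log n}$, and take $\mu$ as in \eqref{eq:flat}. The measure $\mu'=(\mu Q^j)^+$ has mass at least $\delta$ and is dominated by $\nu_r(x,\cdot)$. Write $\mu^+\nu_j=\|\mu\|_1\bu_r(x,\cdot)+\xi$, so that $\xi=\mu^+(\nu_j-\bu_j)$. Lemma \ref{lem:NB} for $X$ gives
\[
\|\xi\|_1\ll\sqrt n\,\vartheta^j\|\mu^+\|_2\leq\vartheta^{\sqrt{\log n}}(\log n)^{O(1)}=o(1).
\]
By \eqref{eq:dominate}, $\min\{\nu_r(x,\cdot),\bu_r(x,\cdot)\}\geq\frac23\mu'-|\xi|$. Summing over the vertices, we obtain
\begin{equation}\label{eq:upper}
\|\nu_r(x,\cdot)-\bu_r(x,\cdot)\|_{TV}\leq1-\tfrac23\delta+o(1)\qquad(r\geq r_1+\sqrt{\log n}).
\end{equation}
These two bounds prove the claim for the NBRW, with the constant $\delta/2$.

We pass to the SRW as in \cite{LS10,LP16}. Its law at time $t$ is $\sum_r\bP[D_t=r]\,\nu_r(x,\cdot)$, where $D_t\equiv t\pmod2$ is the distance travelled by the SRW on the $d$-regular tree, and $D_t/t\to(d-2)/d$ almost surely. Uniformly in $t\leq s_2t_0(n)$ we have $D_t\leq r_2$ with probability $1-o(1)$, so \eqref{eq:lower} gives $\Delta_x(t)\geq\delta-o(1)$. Uniformly in $t\geq s_1t_0(n)$ we have $D_t\geq r_1+\sqrt{\log n}$ with probability $1-o(1)$, so \eqref{eq:upper} and convexity give $\Delta_x(t)\leq1-\frac23\delta+o(1)$.
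\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
We may assume that $\eps<d-\rho$. Take $\kappa$, $k_0$ and $(B,\phi)$ from Theorem \ref{thm:slow}, and put $s_*=1/\kappa$. Given $1<s_1<s_2<s_*$, fix $s_3\in(s_2,s_*)$. Choose a small $\eta>0$ and a large integer $J\geq2$ such that
\[
\frac{C_1\log q}{J}+1+3\eta<s_1\qquad\text{and}\qquad\kappa s_3\Big(1+\frac1J\Big)<1-\eta.
\]
Put $N=m^J$ and $r_2=\lceil s_3\log_qn\rceil$. By \eqref{eq:r1} and the first inequality, $\limsup r_1/\log_qn<s_1$. Let $\mM$ be given by Theorem \ref{thm:rare}.

Let $\phi'$ be the free voltage which agrees with $\phi$ outside $\mM$, and assigns a new generator to each edge of $\mM$. Sending each new generator to the old voltage of its edge, Lemma \ref{lem:monotone} shows that
\[
\rho(B,\phi')\leq\rho(B,\phi)\leq\rho+\eps/2.
\]
Substitute independent uniform elements of $S_N$ for all $k_0+|\mM|\ll m$ generators. Put $\sigma=\phi_N$, $\sigma'=\phi'_N$ and $X=B\times_{\sigma'}[N]$. By \eqref{eq:strong}, we have $\lambda^\new(B,\sigma')\leq\rho+\eps$ with probability $1-o(1)$. Conditionally on $\sigma$, the voltage $\sigma'$ is distributed as in Theorem \ref{thm:rare}. So for large $B$ there is an outcome for which both this bound and the conclusion of Claim 2 of that Theorem hold, and we fix one.

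The graph $X$ is then connected and non-bipartite, with $\lambda(X)\leq\rho+\eps$ and $\girth(X)\geq\girth(B)\gg\log n$. By Claim 2 of Theorem \ref{thm:slow},
\[
V(\sigma)\ll q^{\kappa r_2}\ll n^{\kappa s_3}=N^{\kappa s_3(1+1/J)}=o(N^{1-\eta}).
\]
Proposition \ref{prop:stall} completes the proof.
\end{proof}

In Theorem \ref{thm:girth} the degree of the cover is much smaller than the base, so \eqref{eq:strong} says nothing. We argue instead in the manner of the zig-zag product \cite{RVW02}. We use both directions of the discrete Cheeger inequality, by which a spectral gap is equivalent to edge expansion in graphs of bounded degree (see \cite{HLW06}).

\begin{lem}\label{lem:zigzag}
Let $\{B\}$ be a family of $d$-regular expanders whose girth tends to infinity, and let $N=N(B)\to\infty$. For every sufficiently large fixed $R$, each large $B$ has a voltage $\sigma$ in $S_N$ such that:
\begin{enumerate}
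\item For every $r$, the voltage $\sigma$ takes at most $5^{r/R+1}$ values on nonbacktracking paths of length at most $r$.
\item For any voltages $\sigma'$ which differ from $\sigma$ on $o(|B|)$ edges, $\limsup\lambda^\new(B,\sigma')<d$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=|B|$ and $\beta=d-\sup\lambda(B)$. By Theorem \ref{thm:CGTV} with $D=1$ and $k=2$, there are $\tau_1,\tau_2\in S_N$ for which $\sum_i(\pi(\tau_i)+\pi(\tau_i)^{-1})$ has norm at most $2\sqrt3+o(1)<\frac72$ on $\ell^2_0([N])$. Thus
\begin{equation}\label{eq:fibre}
\|\pi(\tau_1)\xi-\xi\|^2+\|\pi(\tau_2)\xi-\xi\|^2\geq\tfrac12\|\xi\|^2\qquad(\xi\in\ell^2_0([N])).
\end{equation}
Let $E_*$ be a maximal set of edges of $B$ at pairwise distance at least $R$, and let $W$ be the set of their endpoints. By maximality, $|E_*|\gg m$. Orient these edges arbitrarily, split them into two almost equal parts, and let $\sigma$ be $\tau_i$ on the $i$-th part and trivial on all other edges. Once the girth exceeds $R$, a nonbacktracking path takes at least $R$ steps between visits to $E_*$. This proves Claim 1.

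We next show that $H=B\setminus E_*$ is an edge expander. There is $h>0$, independent of $R$, such that $|\partial_BS|\geq h|S|$ whenever $0<|S|\leq m/2$. Also $|\partial_BS|\geq2$, because a set of fewer than $2/h$ vertices induces a forest. Suppose that $S$ is connected in $H$ and contains $j$ vertices of $W$, so that $|\partial_HS|\geq|\partial_BS|-j$. Distinct vertices of $W$ are at distance at least $R$ in $H$, and hence $j\leq1$ or $j\leq2|S|/R$. For $R\geq4/h$, both cases give $|\partial_HS|\geq h|S|/2$. Summing over components extends this to all $S$ with $|S|\leq m/2$. In particular $H$ is connected, and so $|W|\leq2m/R$.

Let $f\colon B\to\ell^2_0([N])$ satisfy $\sum_x\|f(x)\|^2=1$, and let $X=B\times_{\sigma'}[N]$. Summing over one orientation of each edge of $B$, put
\[
\mE_\pm=\sum\nolimits_e\|f(e^-)\pm\pi(\sigma'(e))f(e^+)\|^2=d\pm\langle A_Xf,f\rangle.
\]
We must show that $\mE_\pm\gg1$. The function $u(x)=\|f(x)\|$ satisfies $\sum_e(u(e^-)-u(e^+))^2\leq\mE_\pm$, and its mean is at most $m^{-1/2}$. So the spectral gap of $B$ gives, for either sign and any set $S$ of vertices,
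\begin{equation}\label{eq:small}
\sum\nolimits_{x\in S}\|f(x)\|^2\leq2\mE_\pm/\beta+2|S|/m.
\end{equation}
Let $W'$ be the set of endpoints of the edges where $\sigma'\neq\sigma$, so that $|W'|=o(m)$. Let $\bar f$ be the mean of $f$. Applying the spectral gap of $H$ to each coordinate of $f$, and then \eqref{eq:small} to $W'$, we get
\[
\sum_x\|f(x)-\bar f\|^2\ll\sum_{e\in H}\|f(e^-)-f(e^+)\|^2\leq\mE_-+2d\sum_{x\in W'}\|f(x)\|^2\ll\mE_-+o(1).
\]
For each $i$ there are $\gg m$ disjoint edges with $\sigma'(e)=\tau_i$. Summing the triangle inequality over them, and using \eqref{eq:fibre}, gives
\[
m\|\bar f\|^2\ll m\sum\nolimits_i\|\pi(\tau_i)\bar f-\bar f\|^2\ll\mE_-+\sum\nolimits_x\|f(x)-\bar f\|^2\ll\mE_-+o(1).
\]
The left-hand sides of the last two displays add up to $1$, so $\mE_-\gg1$.

If $B$ is bipartite, the new spectrum is symmetric and we are done. Otherwise the least eigenvalue of $B$ is at least $\beta-d$, so by \eqref{eq:small},
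\[
\beta\leq\sum_e\|f(e^-)+f(e^+)\|^2\leq\mE_++2d\sum_{x\in W\cup W'}\|f(x)\|^2\leq\Big(1+\frac{4d}\beta\Big)\mE_++\frac{8d}R+o(1).
\]
For $R\geq16d/\beta$ this gives $\mE_+\gg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Put $s_1=C_1\log q+3$. Given $s_2>s_1$ and $\eps>0$, take
\[
\eta=\tfrac13,\qquad N=\lfloor m^\eps\rfloor,\qquad r_2=\lceil2s_2\log_qn\rceil.
\]
By \eqref{eq:r1}, $\limsup r_1/\log_qn\leq s_1-1$. Since $r_2\ll\log N$, we can fix $R$ so large that the voltage $\sigma$ of Lemma \ref{lem:zigzag} satisfies
\[
V(\sigma)\leq5^{r_2/R+1}\ll N^{1/3}=o(N^{1-\eta}).
\]
Let $\sigma'$ be an outcome satisfying the conclusion of Claim 2 in Theorem \ref{thm:rare}. It differs from $\sigma$ on $O(m/\log m)$ edges, so by Lemma \ref{lem:zigzag} the covers $X=B\times_{\sigma'}[N]$ form a family of expanders. By Proposition \ref{prop:stall}, they stall on $[s_1,s_2]$.
\end{proof}

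\end{document}
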